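# A short proof of the Jedwab–Li theorem on packings of partial difference sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jedwab and Li constructed packings of Latin square type partial difference sets in every abelian $p$-group of the form $A\times A$, with wide freedom in the choice of the uncovered subgroup. We give a short, self-contained proof of their theorem at full strength. It has one induction, which starts at the trivial group, and the inductive step evaluates one character sum in two cases.

## 1. Introduction

All groups are finite, abelian and written additively. Let $|G|=n^2$. A set $P\subseteq G$ is a *regular $(n,c)$ Latin square type partial difference set* if $0\notin P$, $P=-P$, $|P|=c(n-1)$, and each nonzero $g\in G$ is a difference of two elements of $P$ in exactly

$$
n+c(c-3)\ \text{ ways if } g\in P,\qquad c(c-1)\ \text{ ways if } g\notin P .
$$

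Let $U\le G$ have order $n=ct$, where $t>1$. A *$(c,t)$ LP-packing in $G$ relative to $U$* is a partition of $G\setminus U$ into $t$ such sets.

**Theorem** (Jedwab and Li [8, Theorem 1.1]). *Let $p$ be prime, let $s_1,\dots,s_v$ be nonnegative integers, not all zero, and let $m=\min\{s_i : s_i>0\}$. For each $i$, let $U_i$ be any subgroup of order $p^{is_i}$ in $G_i=\mathbb Z_{p^i}^{2s_i}$. Put $G=\prod_i G_i$, $U=\prod_i U_i$ and $n=\sqrt{|G|}$. Then for each $t\in\{p,p^2,\dots,p^m\}$ there is an $(n/t,\,t)$ LP-packing in $G$ relative to $U$.*

### Previous work

Earlier special cases are surveyed in [8]. Leung and Ma [10] treated the groups $\mathbb Z_{p^{a+1}}^{2us}\times\mathbb Z_{p^a}^{2ws}$ with $t=p^s$ and a particular $U$. Hou [6] constructed single partial difference sets in the groups of the theorem, with $\gcd(s_1,\dots,s_v)$ in place of $m$. Polhill [11] treated $t=p$ and a particular $U$, when $s_i=0$ for all odd $i>1$. Later work relates LP-packings to bent partitions and gives further examples and variants, mostly in elementary abelian groups [1, 2, 9, 12].

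The only proof of the full theorem that I know is the original one [8, Sections 3–5]. It has three stages.

1. Auxiliary objects called LP-partitions are built by induction. Each step uses two spreads, $p^s$ quotient groups and a five-case character computation.
2. A second induction combines LP-partitions with lifted LP-packings, using a four-case computation.
3. A three-case product theorem and a merging lemma pass from the groups $\mathbb Z_{p^a}^{2s}$ to their products.

### What is new

The contribution of this paper is a simpler proof. We encode the whole packing by one function $f\colon G\to\mathbb Z_t$, and carry the single identity (1) below through the argument.

Stage 1 is replaced by a formula $f(x,y)=\tau(y/x)$, so no LP-partitions or spreads have to be constructed. This formula and the lifting of Stage 2 are verified together, in two cases. Stage 3 reduces to adding functions. No merging is needed, because every $t$ is treated directly.

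The ingredients have precedents:

- Functions of a slope $y/x$ go back to Dillon [4]. Local rings were used to construct and lift partial difference sets by Leung and Ma [10], Hou [5, 6], and Hou and Nechaev [7].
- Induction through a chain $H\le U\le V$ is the idea behind Stage 2 of [8].
- The description by functions is in the spirit of the strongly regular bent functions of Chen and Polhill [3]. Identity (1) is an analogue of "Condition A" of Wang, Fu and Wei [12].
- Adding functions is the usual direct sum of bent functions, and corresponds to Polhill's product construction [11].

No result from these papers is used. We assume only the basic character theory of finite abelian groups, the Smith normal form, and the existence of irreducible polynomials of every degree over $\mathbb F_p$. Unlike [8], we use a ring. The two facts we need about it are proved where it is defined.

## 2. The proof

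Write $\widehat G$ for the character group of $G$, and $U^\perp$ for the set of characters trivial on $U$. For $S\subseteq G$, put $\chi(S)=\sum_{g\in S}\chi(g)$.

Fix $t>1$. Let $|G|=n^2$, and let $U\le G$ have order $n$. Call $f\colon G\to\mathbb Z_t$ **good for $(G,U)$** if $f$ vanishes on $U$ and there is a function $f^*\colon\widehat G\to\mathbb Z_t$, vanishing on $U^\perp$, such that

$$
\sum_{g\in G} z^{f(g)}\chi(g)=n\,z^{f^*(\chi)} \tag{1}
$$

for all $\chi\in\widehat G$ and all complex $z\ne1$ with $z^t=1$.

**Lemma.** *Let $t\mid p^s$ and $a\ge0$. If $G\cong\mathbb Z_{p^a}^{2s}$ and $U$ is any subgroup of order $n=p^{as}$, then there is a good function for $(G,U)$.*

**Proof.** We use induction on $a$. For $a=0$ the group is trivial, and we take $f=f^*=0$. Now let $a\ge1$.

*The ring.* Let $R=\mathbb Z_{p^a}[X]/(h)$, where $h$ is monic of degree $s$ and irreducible modulo $p$. Its additive group is $\mathbb Z_{p^a}^s$, so $|R|=n$ and the ideal $I=p^{a-1}R$ has order $p^s$. We need two facts.

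- Every $x\notin pR$ is a unit. Indeed, $R/pR$ is a field, so $xx'=1-pw$ for some $x',w\in R$, and $pw$ is nilpotent.
- If $\lambda\ne0$, then $\lambda R\supseteq I$. Indeed, by the first fact $\lambda$ is a unit times $p^b$ for some $b<a$.

Since $t$ divides $|I|$, we can choose $\tau\colon R\to\mathbb Z_t$ taking every value equally often on each coset of $I$. For $z$ as in (1), it follows that

$$
\sum_{\lambda\in R}z^{\tau(\lambda)}\varphi(\lambda)=0
\quad\text{whenever $\varphi\colon R\to\mathbb C$ is constant on the cosets of $I$.} \tag{2}
$$

*Coordinates.* Apply the Smith normal form to the preimage of $U$ in $\mathbb Z^{2s}$. This gives coordinates on $G$ in which

$$
U=\prod_{\ell=1}^{2s}p^{e_\ell}\mathbb Z_{p^a},\qquad a\ge e_1\ge\dots\ge e_{2s}\ge0 .
$$

As $U$ has index $p^{as}$, we have $\sum e_\ell=as$. Hence $e_s\ge1$, since otherwise the sum is at most $a(s-1)$. Likewise $e_{s+1}\le a-1$, since otherwise the sum is at least $a(s+1)$.

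Identify the first $s$ coordinates with $R$, and also the last $s$. Then $G=R\times R$ and

$$
H:=\{0\}\times I\ \le\ U\ \le\ V:=pR\times R .
$$

Here $V/H\cong pR\times R/I\cong\mathbb Z_{p^{a-1}}^{2s}$ and $|U/H|=p^{(a-1)s}$. By induction there is a good function $f_0$ for $(V/H,\,U/H)$.

*The function.* Define

$$
f(x,y)=\begin{cases}
f_0\big((x,y)+H\big) & \text{if } x\in pR,\\[2pt]
\tau(y/x) & \text{if } x\notin pR .
\end{cases}
$$

Then $f$ vanishes on $U$. Substituting $y=\lambda x$ when $x\notin pR$, we write the left side of (1) as $A+B$, where

$$
A=\sum_{g\in V}z^{f_0(g+H)}\chi(g),\qquad
B=\sum_{x\notin pR}\ \sum_{\lambda\in R}z^{\tau(\lambda)}\chi(x,\lambda x).
$$

If $x\in pR$, then $\lambda x$ depends only on $\lambda+I$, so the inner sum in $B$ would be zero by (2). We may therefore let $x$ run over all of $R$:

$$
B=\sum_{\lambda\in R}z^{\tau(\lambda)}\sum_{x\in R}\chi(x,\lambda x). \tag{3}
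$$

*Case 1: $\chi$ is trivial on $H$.* Then $\chi(x,\lambda x)$ depends only on $x$ and $\lambda+I$, so $B=0$ by (2). Also $\chi$ induces a character $\chi_0$ of $V/H$, and

$$
A=|H|\cdot p^{(a-1)s}z^{f_0^*(\chi_0)}=n\,z^{f_0^*(\chi_0)} .
$$

Put $f^*(\chi)=f_0^*(\chi_0)$. Every $\chi\in U^\perp$ falls under this case and has $\chi_0\in(U/H)^\perp$, so $f^*$ vanishes on $U^\perp$.

*Case 2: $\chi$ is nontrivial on $H$.* Then $\chi$ sums to zero on each coset of $H$, so $A=0$. Consider the homomorphism from $(R,+)$ to its character group that sends $\lambda$ to the character $x\mapsto\chi(0,\lambda x)$. It is injective, because $\lambda R\supseteq I$ for $\lambda\ne0$, and hence it is bijective. So there is exactly one $\lambda$, say $\lambda_\chi$, for which the character

$$
x\mapsto\chi(x,\lambda x)=\chi(x,0)\,\chi(0,\lambda x)
$$

is trivial. By (3), $B=n\,z^{\tau(\lambda_\chi)}$. Put $f^*(\chi)=\tau(\lambda_\chi)$.

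In both cases $f^*(\chi)$ is independent of $z$, and (1) holds. ∎

**Proof of the Theorem.** Discard the trivial factors $G_i$. For the others $t\mid p^{s_i}$, so the Lemma gives a good function $f_i$ for $(G_i,U_i)$. For $g=(g_i)\in G$ and $\chi=(\chi_i)\in\widehat G$, put

$$
f(g)=\sum_i f_i(g_i),\qquad f^*(\chi)=\sum_i f_i^*(\chi_i).
$$

These functions vanish on $U$ and on $U^\perp=\prod_i U_i^\perp$, respectively. Multiplying the identities (1) for the factors shows that $f$ is good for $(G,U)$.

Let $c=n/t$. The $t$ sets

$$
P_k=f^{-1}(k)\setminus U\qquad(k\in\mathbb Z_t)
$$

partition $G\setminus U$. We show that they form an LP-packing.

Write $[E]$ for $1$ if the statement $E$ holds, and for $0$ otherwise. Averaging over all $t$-th roots of unity, and using (1) for $z\neq1$, gives

$$
\chi\big(f^{-1}(k)\big)=\frac1t\sum_{z^t=1}z^{-k}\sum_{g\in G}z^{f(g)}\chi(g)
=\frac{\chi(G)}t-c+n\,[f^*(\chi)=k].
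$$

Since $U\subseteq f^{-1}(0)$, removing $U$ subtracts $n\,[k=0\text{ and }\chi\in U^\perp]$. As $f^*$ vanishes on $U^\perp$, we obtain

$$
\chi(P_k)=\frac{\chi(G)}t-c+n\,[f^*(\chi)=k\text{ and }\chi\notin U^\perp].
$$

Fix $P=P_k$. The trivial character gives $|P|=c(n-1)$, and every other character gives $\chi(P)\in\{-c,\,n-c\}$.

An element of the group ring $\mathbb C[G]$ is determined by its character values. Those of $P$ are real, so $P$ is closed under $g\mapsto-g$. Also $0\notin P$, because $0\in U$. Finally, in $\mathbb C[G]$ we have

$$
(P+c)(P+c-n)=c(c-1)\,G,
$$

since both sides have value $c(c-1)n^2$ at the trivial character and $0$ at all others. Expanding gives

$$
P^2=c(n-c)+(n-2c)P+c(c-1)G .
$$

Since $P$ is closed under negation, the coefficient of a nonzero $g$ in $P^2$ counts the representations of $g$ as a difference of two elements of $P$. This coefficient is $n+c(c-3)$ if $g\in P$, and $c(c-1)$ otherwise, as required. ∎

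## 3. An example

Take $G=\mathbb Z_4^2$, $U=2G$ and $t=2$, so that $R=\mathbb Z_4$ and $I=\{0,2\}$. Choose $\tau(0)=\tau(1)=0$ and $\tau(2)=\tau(3)=1$. For odd $x$ we have $f(x,y)=\tau(y/x)$. On $V/H\cong\mathbb Z_2^2$ the two coordinates exchange roles, and we may take $f(x,y)=x/2$ for even $x$ and odd $y$. This gives

$$
P_0=\{\pm(1,0),\ \pm(1,1),\ \pm(0,1)\},\qquad
P_1=\{\pm(1,2),\ \pm(1,3),\ \pm(2,1)\}.
$$

These two sets partition $G\setminus 2G$, and each has the Shrikhande graph as its Cayley graph.
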